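\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Automorphism groups of Steiner systems $S(t,t+1,v)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Steiner system} $S(t,t+1,v)$ is a family of $(t+1)$-subsets of a $v$-set covering each $t$-subset exactly once. In 1978, Mendelsohn showed that, for $t=2$ and for $t=3$, every finite group is the full automorphism group of such a system. We decide, for every $t\neq 4$, whether his theorem extends to $S(t,t+1,v)$: it does if and only if $t$ is prime.
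\end{abstract}
\maketitle

\section{Introduction}

All groups and designs in this paper are finite. Let $2\le t<k<v$. A \emph{Steiner system} $S(t,k,v)$ is a set of $v$ \emph{points} together with a family of $k$-subsets, called \emph{blocks}, such that any $t$ points lie in exactly one block. Its \emph{automorphisms} are the permutations of the points that preserve the family of blocks. The systems $S(2,3,v)$ and $S(3,4,v)$ are the Steiner \emph{triple} and \emph{quadruple} systems.

Frucht~\cite{Frucht} proved that every group is the automorphism group of a graph, and the same question has since been asked of most classes of combinatorial structures (see the survey~\cite{BabaiSurvey}). For Steiner systems, the basic result is the following.

\begin{theorem}[Mendelsohn~\cite{Mendelsohn}]\label{th:Mendelsohn}
Every group is isomorphic to the automorphism group of a Steiner triple system, and to that of a Steiner quadruple system.
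\end{theorem}

Kantor~\cite{Kantor} obtained the same conclusion for $S(2,k,v)$ when $k$ or $k-1$ is a prime power, and Doyen and Kantor~\cite{DK} showed that the triple system can be given any sufficiently large order $v\equiv 1,3\pmod 6$.

The systems that continue Mendelsohn's two families are the $S(t,t+1,v)$ with $t\geq 4$. For a long time only finitely many of these were known. Keevash~\cite{Keevash} then proved that they exist for every $t$ (another proof is in~\cite{GKLO}), and this raises the problem of whether Theorem~\ref{th:Mendelsohn} holds for every $t$ as well. We are not aware of a published answer for any $t\ge4$. The answer turns out to depend on the arithmetic of $t$.

\begin{theorem}\label{th:main}
Let $t\geq 2$ and $t\neq 4$. Every group is isomorphic to the automorphism group of some $S(t,t+1,v)$ if and only if $t$ is prime.
\end{theorem}

Our arguments do not decide the case $t=4$, which remains open. Theorem~\ref{th:main} is a consequence of Theorem~\ref{th:Mendelsohn}, which we need only for $t=2$, and of the next two statements.

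\begin{theorem}\label{th:prime}
Let $t$ be an odd prime and let $G$ be a group. For infinitely many $v$, there is an $S(t,t+1,v)$ whose automorphism group is isomorphic to $G$.
\end{theorem}

\begin{theorem}\label{th:composite}
Let $t\geq 6$ be composite and let $m\geq 3t$. No $S(t,t+1,v)$ has a group of automorphisms isomorphic to $\Alt(m)$.
\end{theorem}

Most of the work goes into Theorem~\ref{th:prime}. We let $G$ act with $t$-groups as point-stabilisers, and we construct the subsystems fixed by the $t$-subgroups of $G$ one at a time. At each stage, Keevash's theorem is applied to a hypergraph containing one $t$-set from each orbit that is still to be covered; the difficulty is to make this hypergraph satisfy the divisibility conditions. Unwanted automorphisms are then removed by a count of the kind used for Cayley graphs in~\cite{BaGo,MSV}: once an extra automorphism is specified, many of our free choices are determined by the others.

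The paper is organised as follows. Section~\ref{sec:prelim} collects the tools that we need. Theorem~\ref{th:composite} is proved in Section~\ref{sec:composite} and Theorem~\ref{th:prime} in Section~\ref{sec:prime}. Section~\ref{sec:related} extends the negative result to larger blocks. The construction in Section~\ref{sec:prime} relies on a completion result, Theorem~\ref{th:completion}, whose longer proof occupies Section~\ref{sec:completion}.

\section{Preliminaries}\label{sec:prelim}

Groups act on the right, and $W_X$ denotes the stabiliser in $W$ of a point or set $X$. A \emph{packing} is a family of $(t+1)$-sets, again called blocks, no two of which share $t$ points. A $t$-set is \emph{covered} if it lies in a block, and the \emph{leave} of the packing is the family of uncovered $t$-sets. An event holds \emph{with high probability} if its probability tends to $1$ as $v\to\infty$.

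\subsection{Fixed points}
The two observations in this subsection are standard.

\begin{lemma}\label{lem:half}
A non-identity automorphism of an $S(t,t+1,v)$ fixes at most $(v+t)/2$ points.
\end{lemma}
\begin{proof}
Let $F$ be the set of fixed points. We may assume that $F$ contains a $(t-2)$-set $S$. Choose $x\notin F$. For $y\in F\setminus S$, let $y'$ be the remaining point of the block through $S\cup\{x,y\}$. A block with $t$ fixed points is fixed pointwise, so $y'\notin F$. The map $y\mapsto y'$ is injective, whence $|F|-(t-2)\le v-|F|$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $v\geq 3t$ and let $g$ be an automorphism of an $S(t,t+1,v)$, of prime order $p$ and with $f$ fixed points. Let $0\le j\le\min(f,t)$ with $j\equiv t\pmod p$. Then $f>j$. If $j\geq1$ then $f-j$ is odd, and if $j\geq2$ then $f-j$ is not divisible by $3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:half}, $g$ moves at least $t$ points, so we can choose a union $M$ of $(t-j)/p$ non-trivial cycles of $g$. For each $j$-set $J$ of fixed points, the block through $M\cup J$ is $g$-invariant, and so its remaining point is fixed. Thus the $(j+1)$-sets $B$ of fixed points for which $M\cup B$ is a block cover each such $J$ exactly once. In particular $f>j$. The number of these sets $B$ through $j-1$ given fixed points is $(f-j+1)/2$, and the number through $j-2$ given fixed points is $(f-j+2)(f-j+1)/6$.
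\end{proof}

\subsection{Decompositions}
Let $Z$ be a set of size $v\geq 2t+1$ and let $D=(t+1)!$. Write $C_i$ for the $\mathbb{Z}$-module freely generated by the $i$-subsets of $Z$, and identify a family of sets with the sum of its members. Let $\partial\colon C_{t+1}\to C_t$ send each $(t+1)$-set to the sum of its $t$-subsets, and let $\Lambda$ be the image of $\partial$. For $x\in C_t$ and $S\subseteq Z$, let $\deg_x(S)$ be the sum of the coefficients in $x$ of the $t$-sets containing $S$.

\begin{theorem}[Graver and Jurkat~\cite{GJ}, Wilson~\cite{Wilson}]\label{th:lattice}
An element $x\in C_t$ lies in $\Lambda$ if and only if $t+1-|S|$ divides $\deg_x(S)$ whenever $|S|<t$.
\end{theorem}

In particular $DC_t\subseteq\Lambda$. If $\cP$ is a packing with leave $R$, and $\mathcal{K}$ is the family of all $(t+1)$-subsets of $Z$, then
\begin{equation}\label{eq:leave}
(v-t)R=\partial\bigl(\mathcal{K}-(v-t)\cP\bigr).
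\end{equation}
Hence, when $\gcd(v-t,D)=1$, the leave of every packing lies in $\Lambda$.

We use the existence theorem for designs in the following form, which is the case of constant density of the decomposition theorem for typical hypergraphs.

\begin{theorem}[Keevash~\cite{Keevash}; see also~\cite{GKLO}]\label{th:Keevash}
For every $t\ge2$ and $0<\rho\le1$, there are $h\in\mathbb{N}$ and $\delta>0$ such that the following holds for all sufficiently large $v$. Let $R\in\Lambda$ be a family of $t$-sets. Suppose that, for all $a\le h$ and all distinct $(t-1)$-sets $S_1,\dots,S_a$, the number of points $z$ such that $S_i\cup\{z\}\in R$ for every $i$ differs from $\rho^av$ by at most $\delta v$. Then $R$ is exactly the family of $t$-sets covered by some packing.
\end{theorem}

\subsection{Additive bases}

\begin{theorem}[Lev, Muzychuk and Pinchasi~\cite{LMP}]\label{th:basis}
Let $A$ be a non-trivial finite abelian group of exponent $e$, and let $B_1,\dots,B_L$ be generating subsets of $A$ with $L>2e\ln\log_2|A|$. Then every element of $A$ is the sum of a sub-multiset of the multiset union of $B_1,\dots,B_L$.
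\end{theorem}

We apply this only to subquotients of $C_t/\Lambda$. These have exponent dividing $D$ and order at most $D^{v^t}$, so $L=\lceil\ln^2v\rceil$ suffices when $v$ is large.

\section{Steiner systems with $t$ composite}\label{sec:composite}

\begin{proof}[Proof of Theorem~$\ref{th:composite}$]
Suppose that $G=\Alt(m)$ acts faithfully on an $S(t,t+1,v)$. Then $v\geq m\geq3t$, so Lemma~\ref{lem:fixed} is available.

We first show that an element of prime order $p<t$ has fewer than $t$ fixed points. Suppose that it has $f\geq t$. If $p$ is odd, then Lemma~\ref{lem:fixed} says that $f-t$ and $f-(t-p)$ are both odd, which is absurd. If $p=2$ then, as $t\geq6$, it says that none of $f-t$, $f-t+2$ and $f-t+4$ is divisible by $3$, which is also absurd.

For a prime $p<t$, let $E_p\subseteq\Alt(m)$ be the set of $p$-cycles if $p$ is odd, and the set of double transpositions if $p=2$. Let $g\in E_p$. The alternating group on the letters not moved by $g$ centralises $g$, and so it acts on the set $\Fix(g)$ of points fixed by $g$. It has degree at least $2t$ while $|\Fix(g)|<t$, so this action is trivial. It follows that $\Fix(g)=\Fix(g')$ whenever $g,g'\in E_p$ move disjoint sets of letters. Since $m\geq3t$, any two elements of $E_p$ are disjoint from a common third one. As $E_p$ generates $G$, we conclude that $\Fix(g)=\Fix(G)$ for every $g\in E_p$.

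We may therefore use Lemma~\ref{lem:fixed} with the same number $f=|\Fix(G)|$ for every prime $p<t$. Since $t$ is composite, some such prime divides $t$, and $j=0$ gives $f\geq1$. A prime dividing $t-1$, with $j=1$, now shows that $f$ is even, so $f\geq2$. Finally, a prime dividing $t-2$, with $j=2$, shows that $f$ is odd. This is a contradiction.
\end{proof}

\section{Steiner systems with $t$ prime}\label{sec:prime}

Each stage of the construction takes place in the following setting.

\begin{notation}\label{not}
Let $t$ be an odd prime. Let $W$ be a group acting on a finite, possibly empty, set $\Sigma$ such that
\begin{enumerate}
\item[(a)] the stabiliser of each point of $\Sigma$ is a non-trivial $t$-group;
\item[(b)] for each non-trivial $t$-subgroup $K$ of $W$, at least two orbits contain a point with stabiliser $K$;
\item[(c)] if $t$ divides $|W|$ then $t$ does not divide $|\Sigma|$.
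\end{enumerate}
Let $Z$ be the disjoint union of $\Sigma$ and $n$ regular $W$-orbits, where $n$ is chosen so that $v=|Z|$ satisfies $\gcd(v-t,D)=1$. The points of $Z\setminus\Sigma$ are called \emph{regular}. Asymptotic notation refers to $n\to\infty$ with $t$, $W$ and $\Sigma$ fixed.

If $W$ acts freely on a family $R$ of $t$-sets and $O$ is a $W$-orbit on $Z$, let $e_R(O)=\sum_T|T\cap O|$, where $T$ runs over representatives of the $W$-orbits on $R$.
\end{notation}

By (a), every $t'$-subgroup of $W$ (that is, every subgroup of order prime to $t$) acts freely on $Z$, and hence also on its $t$-subsets. By (b), or trivially if $t\nmid|W|$, some $W$-orbit on $Z$ has size prime to $t$.

There are infinitely many permitted values of $n$. Indeed, let $q$ be a prime dividing $D$. If $q\nmid|W|$, then $q\nmid v-t$ can be arranged by prescribing $n$ modulo $q$. If $q$ divides $|W|$, then $q\nmid v-t$ for every $n$: for $q=t$ this is (c), and for $q\neq t$ it holds because $q$ divides $v$.

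The next result is proved in Section~\ref{sec:completion}.

\begin{theorem}\label{th:completion}
Assume Notation~$\ref{not}$, with $n$ sufficiently large. Let $\cP$ be a $W$-invariant packing on $Z$, with leave $R$, such that
\begin{enumerate}
\item\label{c:sparse} each $(t-1)$-set lies in at most $\sqrt v$ blocks;
\item\label{c:free} $W$ acts freely on $R$;
\item\label{c:degree} $t$ divides $e_R(O)$ for each $W$-orbit $O$ on $Z$;
\item\label{c:pairs} if a block contains regular points $x$ and $x^w$, with $w\in W$, then $w^t=1$.
\end{enumerate}
Then $\cP$ is contained in a $W$-invariant $S(t,t+1,v)$ on $Z$.
\end{theorem}

For a regular orbit $O$, condition~\eqref{c:degree} is automatic: here $e_R(O)=\deg_R(\{z\})$ for any $z\in O$, and this is divisible by $t$ because $R\in\Lambda$. We begin by covering the $t$-sets with non-trivial stabiliser.

\begin{lemma}\label{lem:apex}
Assume Notation~$\ref{not}$, with $n$ sufficiently large. Let $\cP_0$ be a $W$-invariant packing on $\Sigma$ which covers exactly the $t$-sets with non-trivial pointwise stabiliser. Then $\cP_0$ is contained in a $W$-invariant packing $\cP_1$ on $Z$ which satisfies \eqref{c:free}--\eqref{c:pairs}, in which each $(t-1)$-set lies in $O(1)$ blocks, and in which each covered $t$-set meets $\Sigma$ or lies in a single $W$-orbit.
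\end{lemma}
\begin{proof}
If $t\nmid|W|$ then $\Sigma$ is empty and the empty packing will do, so assume that $t$ divides $|W|$. Call a $t$-set $T$ \emph{cyclic} if its pointwise stabiliser is trivial but $W_T\neq1$. Since $t'$-subgroups act freely on $t$-sets, $W_T$ is then a $t$-subgroup of $\Sym(T)$. So it has order $t$ and is regular on $T$.

For one cyclic set $T$ in each $W$-orbit of cyclic sets, choose an \emph{apex} $z(T)\in\Sigma$ fixed by $W_T$. If $T\subseteq\Sigma$, we use (b) to choose $z(T)$ outside the $W$-orbit containing $T$ and with stabiliser exactly $W_T$. Set $z(T^w)=z(T)^w$, and let $\cP_1$ consist of $\cP_0$ and all the blocks $T\cup\{z(T)\}$.

We check that $\cP_1$ is a packing. Apart from $T$, the $t$-subsets of a new block have the form $U=(T\setminus\{y\})\cup\{z(T)\}$. Such a set has trivial pointwise stabiliser, so it is not covered by $\cP_0$. It has $t-1\geq2$ points in one $W$-orbit and one point in another, so it is not cyclic, and it determines both $z(T)$ and $T\setminus\{y\}$. It also determines $W_T$, and hence $T$. Indeed, if $T\subseteq\Sigma$ then $W_T=W_{z(T)}$, and otherwise $W_T$ is generated by the unique element of $W$ taking one given point of $T\setminus\{y\}$ to another.

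Each point lies in $O(1)$ cyclic sets, and a $(t-1)$-subset of $T\cup\{z(T)\}$ meets $T$. All the required properties are now clear, except for~\eqref{c:degree} when $O\subseteq\Sigma$.

Let $O_0\subseteq\Sigma$ be an orbit whose point-stabilisers are Sylow $t$-subgroups. Every subgroup of order $t$ fixes a point of $O_0$, so we may start with $z(T)\in O_0$ for all cyclic $T\subseteq Z\setminus\Sigma$. Let $O\neq O_0$ be an orbit in $\Sigma$, let $z\in O$, and let $K\le W_z$ have order $t$. Take a $K$-orbit $T$ in a regular $W$-orbit and change its apex to $z$, changing the apexes of its translates accordingly. The sets $(T\setminus\{y\})\cup\{z\}$ form a single $K$-orbit, so the leave $R$ loses one $W$-orbit and gains another. As a result, $e_R(O)$ decreases by $1$, $e_R(O_0)$ increases by $1$, and the other values of $e_R$ are unchanged.

Using a new regular orbit each time, we make at most $t-1$ such changes for each $O$ and obtain $t\mid e_R(O)$ for all $O\neq O_0$. The sum of $e_R(O)$ over all orbits on $Z$ is $t|R|/|W|$, so $t$ divides $e_R(O_0)$ too.
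\end{proof}

We now complete the packing in such a way that no extra automorphism survives.

\begin{lemma}\label{lem:extend}
Under the hypotheses of Lemma~$\ref{lem:apex}$, $\cP_0$ is contained in an $S(t,t+1,v)$ on $Z$ whose automorphism group is $W$.
\end{lemma}
\begin{proof}
Consider a tuple $(a_0,\dots,a_t,b_0,\dots,b_t)$ of regular points from distinct $W$-orbits. The sets containing exactly one point of each pair $\{a_j,b_j\}$ split into two packings $\cT^0$ and $\cT^1$, according to the parity of the number of $b_j$ used. They have no block in common and they cover the same $t$-sets.

Let $m=\lceil v^{4/3}\rceil$ and choose $m$ such tuples independently and uniformly at random. Write $\cT_i^0,\cT_i^1$ for the packings of the $i$th tuple, and $T_i$ for its set $\{a_1,\dots,a_t\}$. Call $\sigma\in\Sym(Z)$ \emph{remote} if it agrees with each element of $W$ on at most $(v+t)/2$ points. Say that $\sigma$ \emph{displaces} $i$ if $T_i^\sigma$ is not covered by any $W$-translate of $\cT_i^0$. We claim that, with high probability,
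\begin{enumerate}
\item[(i)] no three $W$-orbits are all met by two of the tuples;
\item[(ii)] each $W$-orbit is met by $O(v^{1/3})$ tuples;
\item[(iii)] each remote permutation displaces at least $m/4$ indices.
\end{enumerate}
The probability that (i) fails is $O(m^2/v^3)$, and (ii) follows from Chernoff's inequality. For (iii), fix a remote $\sigma$ and an index $i$. With probability $1-O(1/v)$, neither $a_1$ nor $a_2$ is mapped by $\sigma$ into the $W$-orbit of another entry of the tuple. In that case, if $i$ is not displaced, then $a_1^\sigma=a_1^w$ and $a_2^\sigma=a_2^w$ for some $w\in W$. The first equation determines $w$, and the second then has probability at most $1/2+o(1)$. So $i$ is displaced with probability at least $1/2-o(1)$. By Chernoff's inequality, (iii) fails with probability at most $v!\,e^{-\Omega(m)}=o(1)$.

Fix tuples satisfying (i)--(iii), and add to the packing $\cP_1$ of Lemma~\ref{lem:apex} all the $W$-translates of $\cT_1^0,\dots,\cT_m^0$. Distinct translates of a tuple are disjoint. So, by (i) and the last property of $\cP_1$, the result is a packing. It satisfies~\eqref{c:sparse} by (ii). It still satisfies \eqref{c:free}--\eqref{c:pairs}, because the new blocks avoid $\Sigma$ and meet each orbit at most once. Complete it by Theorem~\ref{th:completion}. For $\omega\in\{0,1\}^m$, let $\cS_\omega$ be obtained from the completed system by replacing the translates of each $\cT_i^0$ by those of $\cT_i^{\omega_i}$. Every $\cS_\omega$ is a $W$-invariant Steiner system containing $\cP_0$. By Lemma~\ref{lem:half}, every element of $\Aut(\cS_\omega)\setminus W$ is remote.

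Fix a remote $\sigma$; we count the $\omega$ with $\sigma\in\Aut(\cS_\omega)$. Let $i$ be displaced. The block through $T_i^\sigma$ depends on at most one coordinate $\omega_{i'}$, where $i'\neq i$. This block determines the block through $T_i$, and hence $\omega_i$. The graph with edges $\{i,i'\}$ has an orientation with out-degrees at most $1$, so it is $3$-colourable. There is thus a set of at least $m/12$ coordinates which are determined by the remaining ones, and there are at most $2^{11m/12}$ possibilities for $\omega$. Since $v!\,2^{11m/12}<2^m$ for large $v$, some $\omega$ has $\Aut(\cS_\omega)=W$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:prime}$]
Let $H_1,\dots,H_r=1$ represent the conjugacy classes of $t$-subgroups of $G$, with $|H_1|\geq\dots\geq|H_r|$. Starting from $X_0=\emptyset$ and $\cS_0=\emptyset$, we construct $G$-sets $X_i$ and $G$-invariant packings $\cS_i$ on $X_i$ such that
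\begin{itemize}
\item $X_i$ is the disjoint union of $X_{i-1}$ and at least two orbits whose point-stabilisers are conjugate to $H_i$;
\item $\cS_i$ covers exactly the $t$-subsets of $X_i$ whose pointwise stabiliser is conjugate to one of $H_1,\dots,H_i$;
\item the number of points of $X_i$ fixed by $H_i$ is prime to $t$.
\end{itemize}
Note that $H_j$ fixes no point added after stage $j$.

At stage $i$, let $H=H_i$, let $W=\mathbf{N}_G(H)/H$, and let $\Sigma$ be the set of points of $X_{i-1}$ fixed by $H$. We verify (a)--(c) of Notation~\ref{not}. If $x\in\Sigma$, then $G_x$ is a $t$-group properly containing $H$, so $W_x=\mathbf{N}_{G_x}(H)/H$ is a non-trivial $t$-group. If $K/H$ is a non-trivial $t$-subgroup of $W$, then $K$ is conjugate to some $H_j$ with $j<i$. The orbits added at stage $j$ give (b). Moreover, $|\Sigma|$ is congruent modulo $t$ to the number of points fixed by $K$, which gives (c).

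Let $\cP_0$ be the set of blocks of $\cS_{i-1}$ contained in $\Sigma$. Let $T$ be a $t$-subset of $\Sigma$ with pointwise stabiliser $P$ in $G$; this is a $t$-group containing $H$. Then $T$ is covered by $\cS_{i-1}$ if and only if $P>H$. This happens if and only if $\mathbf{N}_P(H)/H$, the pointwise stabiliser of $T$ in $W$, is non-trivial. In that case the block through $T$ is fixed pointwise by $P$, so it belongs to $\cP_0$. Thus $\cP_0$ is as in Lemma~\ref{lem:apex}.

Choose a large permitted value of $n$, and form $X_i$ by adding $n$ copies of the coset space of $H$. In each copy, the points fixed by $H$ form one regular $W$-orbit. Hence the set $Z$ of points of $X_i$ fixed by $H$ is as in Notation~\ref{not}, and in particular $t\nmid|Z|$. Let $\cS$ be the system on $Z$ given by Lemma~\ref{lem:extend}, and let $\cS_i$ be the union of $\cS_{i-1}$ and the $G$-translates of $\cS$. The packing $\cS\setminus\cP_0$ is invariant under $\mathbf{N}_G(H)$, and it covers exactly the $t$-subsets of $X_i$ with pointwise stabiliser $H$. So its distinct translates correspond to the conjugates of $H$, and $\cS_i$ is a packing with the required property.

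At the last stage $H=1$, $W=G$ and $Z=X_r$. Thus $\cS_r=\cS$ is a Steiner system with automorphism group $G$, and there are infinitely many choices for $n$ at this stage.
\end{proof}

\section{Related results: larger blocks}\label{sec:related}

The obstruction of Section~\ref{sec:composite} is not peculiar to blocks of size $t+1$.

\begin{theorem}\label{th:larger}
Let $d\geq1$ and let $t$ be composite. Suppose that each of $t$, $t-1$ and $t-2$ has a prime divisor greater than $d+1$. If $m\geq3t$, then no $S(t,t+d,v)$ has a group of automorphisms isomorphic to $\Alt(m)$.
\end{theorem}
\begin{proof}
Suppose otherwise, so that $v\geq3t$. Let $g$ be an automorphism of prime order $p$, where $d+1<p<t$, with $f$ fixed points. Since $p>d$, the block through a $g$-invariant $t$-set has its other $d$ points fixed by $g$. The proof of Lemma~\ref{lem:half} therefore applies to $g$, with $y'$ any one of the further points of the block. The proof of Lemma~\ref{lem:fixed} then shows, for $0\le j\le\min(f,t)$ and $j\equiv t\pmod p$, that $f\geq j+d$, and that $d+1$ divides $f-j+1$ if $j\geq1$.

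If $f\geq t$, then $j=t$ and $j=t-p$ show that $d+1$ divides $p$, which is false. So $f<t$. As in Section~\ref{sec:composite}, the $p$-cycles of $\Alt(m)$ then have the same number $f$ of fixed points for all these primes $p$. Prime divisors of $t$, $t-1$ and $t-2$ give in turn $f\geq1$, $d+1\mid f$ and $d+1\mid f-1$, a contradiction.
\end{proof}

For fixed $d$, the hypotheses hold for a set of integers $t$ of density $1$.

\section{Proof of Theorem~\ref{th:completion}}\label{sec:completion}

Throughout this section, $\cP$ and $R$ satisfy the hypotheses of Theorem~\ref{th:completion}. Our aim is to find orbit representatives for the uncovered $t$-sets whose sum lies in $\Lambda$. Let $I\le C_t$ be generated by the elements $T^w-T$, for $t$-sets $T$ and $w\in W$, and let
\[
A=C_t/(\Lambda+I).
\]
For a $W$-invariant family $F$ of $t$-sets, let $[F]\in A$ be the image of the sum of a set of orbit representatives. The obstruction to our aim is the element $[R]$. We remove it by adding blocks with non-trivial stabilisers.

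Let $H$ be a $t'$-subgroup of $W$. Since $H$ acts freely on $t$-sets, each $H$-invariant $x\in C_t$ can be written as $\sum_{h\in H}u^h$ with $u\in C_t$. The image of $u$ in $A$ depends only on $x$, and we denote it by $x/H$. For an $H$-invariant $(t+1)$-set $B$, put $\beta(B,H)=(\partial B)/H$; thus $\beta(B,1)=0$. If $y=\sum_By_BB\in C_{t+1}$ is $H$-invariant, then splitting $y$ into orbit sums gives
\begin{equation}\label{eq:beta}
(\partial y)/H=\sum_By_B\,\beta(B,H_B),
\end{equation}
where $B$ runs over representatives of the $H$-orbits. Let $A_0$ be the subgroup of $A$ generated by all the elements $\beta(B,H)$.

\begin{lemma}\label{lem:class}
We have $[R]\in A_0$.
\end{lemma}
\begin{proof}
We first show that $(D/t)[R]=0$. Let $\varphi\colon C_t\to\mathbb{F}_t^Z$ record the degrees of points modulo $t$. Its image is the space $V_0$ of vectors with coordinate sum $0$. Let $x$ be the sum of a set of orbit representatives of $R$. By~\eqref{c:degree}, $\varphi(x)$ sums to zero on every $W$-orbit, so $\varphi(x)=\sum_i(u_i^{w_i}-u_i)$ for some $u_i\in\mathbb{F}_t^Z$ and $w_i\in W$. By subtracting multiples of the characteristic vector of an orbit of size prime to $t$, we may assume that each $u_i$ lies in $V_0$. Hence there is $x'\in x+I$ with $\varphi(x')=0$. Each of the numbers $2,\dots,t+1$ other than $t$ divides $D/t$, so Theorem~\ref{th:lattice} gives $(D/t)x'\in\Lambda$, as required.

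Now let $q$ be a prime dividing $D/t$, so that $q\neq t$, and let $Q$ be a Sylow $q$-subgroup of $W$. By~\eqref{c:free}, we have $R/Q=|W:Q|\,[R]$. It follows from \eqref{eq:leave} and~\eqref{eq:beta} that $(v-t)|W:Q|\,[R]\in A_0$, and the multiplier here is prime to $q$. Thus the order of $[R]$ modulo $A_0$ divides $D/t$ but is divisible by no prime factor of $D/t$.
\end{proof}

From now on, let $L=\lceil\ln^2v\rceil$ and $\pi=v^{-\gamma}$, where $\gamma=2^{-t-2}$. The alternating sums used below are the usual octahedral relations, which go back to~\cite{GJ}.

\begin{lemma}\label{lem:short}
The packing $\cP$ is contained in a $W$-invariant packing $\cP'$ whose leave $R'$ has $[R']=0$, and in which each $(t-1)$-set lies in $o(v)$ blocks.
\end{lemma}
\begin{proof}
Call a $(t+1)$-set $B$ \emph{usable} if $W_B$ is a non-trivial $t'$-group, the orbit $B^W$ is a packing, and all $t$-subsets of $B$ lie in $R$. Adding $B^W$ to $\cP$ subtracts $\beta(B,W_B)$ from $[R]$; call this element the \emph{value} of the orbit. A usable set never meets a $W$-orbit of points in exactly one point. So each of its $t$-subsets meets the same $W$-orbits as the set itself, and each $t$-set lies in $O(1)$ usable sets.

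Independently give each orbit of usable sets at most one label from $\{1,\dots,L\}$, each label having probability $\pi$. \emph{Keep} a labelled orbit if no other labelled orbit covers one of the same $t$-sets. Together with $\cP$, the kept orbits form a packing. A $(t-1)$-set lies in $O(v)$ usable sets, and at most $|W|$ of these belong to any one orbit. As $L\pi=o(1)$, Hoeffding's inequality shows that, with high probability, every $(t-1)$-set lies in $o(v)$ labelled sets.

We claim that, with high probability, for each $\ell$ the values of the kept orbits with label $\ell$ generate $A_0$. Fix $\ell$, a non-trivial $t'$-subgroup $H$, and an $H$-invariant $(t+1)$-set $B$. A \emph{mate} of $B$ is an $H$-equivariant map $b\mapsto b'$ from $B$ to $Z$ which takes distinct $H$-orbits into distinct regular $W$-orbits, none of them meeting $B$. For $J\subseteq B$, let $B_J$ be obtained from $B$ by replacing each $b\in J$ by $b'$. The element $\sum_J(-1)^{|J|}B_J$ is $H$-invariant and is annihilated by $\partial$. By~\eqref{eq:beta}, $\beta(B,H)$ is therefore an integer combination of
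\begin{itemize}
\item elements $\beta(B_J,K)$ with $K$ a proper subgroup of $H$, and
\item elements $\beta(B_J,H)$ with $J$ non-empty and $H$-invariant.
\end{itemize}
Call the mate \emph{good} if each set $B_J$ of the second kind is usable, has stabiliser $H$, and lies in a kept orbit with label $\ell$. By induction on $|H|$, it is enough to show that, with high probability, there is a good mate for every choice of $\ell$, $H$ and $B$.

Let $J$ be non-empty and $H$-invariant. Then $B_J$ meets some regular $W$-orbit in a single $H$-orbit $Y$. Since $|Y|\geq2$, an element of $W$ which maps a $t$-subset of $B_J$ into $B_J$ maps some point of $Y$ into $Y$, and so it lies in $H$. Hence $B_J$ has stabiliser $H$ and its orbit is a packing. By~\eqref{c:pairs}, a $t$-subset of $B_J$ containing two points of one of the new $H$-orbits lies in $R$. The only other $t$-subsets have the form $(B\setminus J)\cup\{b'\}$ with $|J|=2$. By~\eqref{c:sparse}, these lie in $R$ as long as the mate avoids a certain collection of $O(\sqrt v)$ orbits of $W$.

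We can thus find $\Omega(v)$ mates, with images in pairwise disjoint collections of $W$-orbits, for which all the sets $B_J$ of the second kind are usable. No two of these sets, whether from the same mate or from different mates, meet the same collection of $W$-orbits. Whether the orbit of one of them is kept with label $\ell$ depends only on the labels of $O(1)$ orbits of usable sets, all meeting the same collection of $W$-orbits as it does. These events are therefore independent, and each has probability $(1-o(1))\pi$. So the mates are good independently, each with probability $\Omega(\pi^{2^{t+1}})=\Omega(v^{-1/2})$. The probability that none is good is $\exp(-\Omega(\sqrt v))$. There are $O(Lv^{t+1})$ choices of $\ell$, $H$ and $B$, and the claim follows.

By Lemma~\ref{lem:class} and Theorem~\ref{th:basis}, $[R]$ is the sum of the values of some set of kept orbits. Adding these orbits to $\cP$ gives $\cP'$.
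\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:completion}$]
Let $\cP'$ and $R'$ be as in Lemma~\ref{lem:short}. Form $R_0$ by choosing a representative of each $W$-orbit on $R'$, independently and uniformly at random. Independently give each representative at most one label $(w,\ell)\in W\times\{1,\dots,L\}$, each label having probability $\pi$. To \emph{switch} a representative $T$ with label $(w,\ell)$ is to replace it by $T^w$. Let $\rho=1/|W|$ and let $h$ be given by Theorem~\ref{th:Keevash}. We show that each of the following holds with high probability.
\begin{enumerate}
\item[(i)] For all $a\le h$ and all distinct $(t-1)$-sets $S_1,\dots,S_a$, there are $(\rho^a+o(1))v$ points $z$ such that every $S_i\cup\{z\}$ lies in $R_0$.
\item[(ii)] Each $(t-1)$-set lies in $o(v)$ translates of labelled representatives.
\item[(iii)] For each $\ell$, the elements $T^w-T$, where $w\in W$ and $T$ has label $(w,\ell)$, generate $(\Lambda+I)/\Lambda$.
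\end{enumerate}

For (i), all but $o(v)$ points $z$ are regular, lie in a $W$-orbit meeting no $S_i$, and have every $S_i\cup\{z\}$ in $R'$. For such a point, the sets $S_i\cup\{z\}$ lie in distinct $W$-orbits, because an element taking one to another must fix $z$. So they all belong to $R_0$ with probability $\rho^a$. The contributions of such points from different $W$-orbits are independent, and each orbit contributes at most $|W|$. Now (i) follows from Hoeffding's inequality and a union bound, as does (ii).

For (iii), fix a $t$-set $T=\{x_1,\dots,x_t\}$ and a label $(w,\ell)$. Take regular points $x_1',\dots,x_t'$ in distinct $W$-orbits not meeting $T$. For $J\subseteq\{1,\dots,t\}$, let $T_J$ be obtained from $T$ by replacing $x_j$ by $x_j'$ for each $j\in J$. We require that $T_J\in R'$ for all $J\neq\emptyset$. If the $x_j'$ are chosen one at a time, this excludes only $o(v)$ points at each step, so there are $\Omega(v)$ such choices using pairwise disjoint collections of $W$-orbits. All the resulting sets $T_J$ with $J\neq\emptyset$ lie in distinct $W$-orbits. For a given choice, they all lie in $R_0$ with label $(w,\ell)$ with probability at least $(\rho\pi)^{2^t}=\Omega(v^{-1/4})$. Hence, with high probability, some choice succeeds for every $T$ and $(w,\ell)$. In $\sum_J(-1)^{|J|}T_J$, every set of size less than $t$ has degree $0$, so this sum lies in $\Lambda$ by Theorem~\ref{th:lattice}. Modulo $\Lambda$, the element $T^w-T$ is thus an integer combination of the elements $T_J^w-T_J$ with $J\neq\emptyset$. This proves (iii).

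Fix an outcome satisfying (i)--(iii). Since $[R']=0$, we have $R_0\in\Lambda+I$. By (iii) and Theorem~\ref{th:basis}, we can switch some of the labelled representatives so as to obtain a set of orbit representatives $R_1$ with $R_1\in\Lambda$. By (ii), statement (i) remains true for $R_1$. Theorem~\ref{th:Keevash} now provides a packing $\mathcal{Q}$ which covers exactly $R_1$. As $W$ acts freely on $R'$, the families $R_1^w$ with $w\in W$ partition $R'$. Therefore $\cP'\cup\bigcup_{w\in W}\mathcal{Q}^w$ is a $W$-invariant $S(t,t+1,v)$ containing $\cP$.
\end{proof}

\end{document}
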